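# PERIODIC POINTS FOR BRANCHED COVERINGS WITH AN INVARIANT DISC

Claude

*Autonomous unpublished manuscript*

2020 Mathematics Subject Classification. Primary 37E30, 37C25.

**Abstract.** Let $f$ be a branched covering of the sphere of degree $d$, $|d|\ge2$, with a completely invariant open disc whose boundary contains no fixed point of local degree $|d|$. We show that the number of fixed points of $f^n$ has exponential growth rate at least $\log|d|$. Nothing is assumed about the topology of the boundary or the dynamics inside the disc. This answers a question of Iglesias, Portela, Rovella and Xavier.

## 0. Introduction.

An *open disc* is a simply connected region $U\ne S^2$ of the sphere. It is *completely invariant* under $f$ if $f^{-1}(U)=U$. We shall prove:

**0.1 Theorem.** *Let $f$ be a branched covering of $S^2$ of degree $d$, $|d|\ge 2$. Let $U$ be a completely invariant open disc whose boundary contains no fixed point of local degree $|d|$. Then*
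$$\limsup_{n\to\infty}\frac1n\log\#\mathrm{Fix}(f^n)\ \ge\ \log|d| .$$
*More precisely, either some iterate of $f$ has infinitely many fixed points, or $f^n$ has at least $(1-o(1))|d|^n$ fixed points outside $U$ as $n\to\infty$ with $d^n>0$.*

The problem of deciding which sphere maps satisfy this *growth rate inequality* goes back to Shub [S]; see the survey [X]. The hypothesis on $\partial U$ cannot be omitted. The map $z\mapsto 2z^2/|z|$ of Shub and Sullivan [SS] has only two periodic points, and $S^2\setminus\{0\}$ is completely invariant.

The closest earlier result is Theorem A of Iglesias, Portela, Rovella and Xavier [IPRX2]. It gives the inequality under the additional assumption that $\partial U$ is locally connected. These authors ask whether that assumption is needed, and suspect that it is not. Their periodic points are landing points of periodic rays, which are unavailable when $\partial U$ is wild. Theorem 0.1 covers all boundaries, including indecomposable ones. It also allows $U$ to be repelling, so that there need be no trapping region. For other known cases, see [IPRX1] on coverings of the annulus and [IPRX3] on Thurston maps with non-hyperbolic orbifold.

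**Note.** The starting tool comes from Guillou's paper [G], which builds on Terasaka [T]: enlarge a free disc until it touches its image, and work with finite families of free pieces. Critical discs still make sense for a non-invertible open map, and we use them to neutralize the branch values one at a time. Proposition 1.3 is an analogue, for inverse branches, of the index bounds of Jiang [J] and Kelly [K]. Nielsen classes of multivalued maps go back to Schirmer [Sc]. Surrounding a continuum by free crosscuts is Bell's idea [B], developed in [BFMOT].

Recall that, by Cartwright and Littlewood [CL], an orientation preserving homeomorphism of the plane has a fixed point in every invariant non-separating continuum. Theorem 0.1 will follow from a counting version of this statement for branched coverings.

**0.2 Theorem.** *Let $F$ be an orientation preserving branched covering of $S^2$ of degree $D\ge2$ such that $\mathrm{Fix}(F^2)$ is finite. Let $K$ be the complement of $q$ disjoint completely invariant open discs, $q=1$ or $2$. If $K$ contains $m$ branch values, then*
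$$\sum_{p\in K\cap \mathrm{Fix}(F)}\deg_pF\ \ge\ D+1-q-5m .$$

The case $q=2$ is close to [IPRX1]; the new case is $q=1$. For $F=f^n$, the degree is exponential in $n$ while $m$ is at most linear. This is how Theorem 0.1 is obtained in section 5.

## 1. Basic facts about inverse branches.

In sections 1 to 4, $F$ is an orientation preserving branched covering of $S^2$ of degree $D\ge2$. Discs are closed unless called open. A set is **free** for a map if it is disjoint from its image.

"Index" means fixed point index [D]. An orientation preserving plane embedding and its inverse have the same index on any isolated compact set of fixed points. To see this, substitute $w=F(z)$ in the degree of $w-F^{-1}(w)$.

**1.1 Definition.** A **trap** is a family of $\nu\ge2$ disjoint discs, each sent by $F$ into its own interior, whose interiors contain all the branch values.

Fix a trap, and let $\Sigma$ be the complement of the interiors of its discs. Then $F^{-1}(\Sigma)\subset\operatorname{int}\Sigma$, and $F:F^{-1}(\Sigma)\to\Sigma$ is a covering. Let $\pi:\tilde\Sigma\to\Sigma$ be the universal cover, with group $\Gamma$.

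A **branch** is a continuous map $G:\tilde\Sigma\to\tilde\Sigma$ such that $F\pi G=\pi$. It need not be injective. A **class** is a conjugacy class of branches under $\Gamma$. We write $Z(G)$ for the group of elements of $\Gamma$ commuting with $G$.

**1.2 Lemma.**

1. *If $F(\pi\tilde x)=\pi\tilde y$, exactly one branch sends $\tilde y$ to $\tilde x$.*
2. *The non-empty sets $\pi(\mathrm{Fix}\,G)$, taken once for each class, form a finite partition of $\mathrm{Fix}(F)\cap\Sigma$ into compact sets. Moreover $\pi$ identifies $\mathrm{Fix}(G)/Z(G)$ with $\pi(\mathrm{Fix}\,G)$.*
3. *If $A\subset\tilde\Sigma$ is compact, only finitely many branches satisfy $G(A)\cap A\neq\emptyset$.*

*Proof.* Point 1 is the lifting property, applied to $F$ and then to $\pi$.

By point 1, each lift $\tilde x$ of a fixed point $x\in\Sigma$ is fixed by a unique branch $G$, and $\gamma\tilde x$ is fixed by $\gamma G\gamma^{-1}$. Since $F$ is injective near $x$, the branch $G$ also fixes the lifts near $\tilde x$ of the fixed points near $x$. So the sets $\pi(\mathrm{Fix}\,G)$ are open in the compact set $\mathrm{Fix}(F)\cap\Sigma$, and point 2 follows.

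There are $D$ possibilities for $\pi G$. The branches therefore form $D$ orbits under left composition by $\Gamma$. As $\Gamma$ acts properly, we get point 3. ∎

The **index** of the class of $G$ is the index of $F$ on $\pi(\mathrm{Fix}\,G)$.

**1.3 Proposition.** *Every class has index at most $1$. If $Z(G)$ is non-trivial, the class of $G$ has index at most $0$.*

*Proof.* Realize $\Sigma$ as the double, along alternate sides, of a right-angled polygon with $2\nu$ sides. The polygon is hyperbolic if $\nu\ge3$ and euclidean if $\nu=2$. Call the glued sides *seams*. Then $\tilde\Sigma$ is a convex subset of the hyperbolic or euclidean plane, tiled by copies of the polygon.

Let $\xi(y)$ be the initial velocity of the geodesic going from $y$ to $G(y)$ in unit time. This vector field descends to $M=\tilde\Sigma/Z(G)$. Its zero set there is the compact set $\mathrm{Fix}(G)/Z(G)$. Near this set $G$ is a local inverse of $F$, so the total index of $\xi$ is the index of the class.

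Along $\partial M$ the field points strictly inwards, because $G$ takes its values in the interior. If a lifted seam is free for $G$, its image lies on one side of it. The field is then transverse to that seam and points to that side. Modulo $Z(G)$, only finitely many lifted seams fail to be free: apply Lemma 1.2(3) to the conjugates of $G$, with $A$ a lift of one seam.

Choose a finite connected union of tiles $M_0\subset M$ containing all the tiles which meet a zero or a non-free seam. If $Z(G)$ is non-trivial, let $M_0$ also contain a loop which is not contractible in $M$. On $\partial M_0$ the field points inwards, except along a certain number $e$ of disjoint seams, where it points outwards. Relative to the inward normal, it makes one negative turn along each of these seams, corners included, and no net turn elsewhere. By the Poincaré–Hopf formula, its index is $\chi(M_0)-e$. Finally $\chi(M_0)\le1$, and $\chi(M_0)\le0$ when $Z(G)$ is non-trivial. ∎

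**1.4 Corollary.** *At least $D+1-\nu$ classes have index $1$.*

*Proof.* The Lefschetz number of $F$ is $D+1$, and each disc of the trap has index $1$. So the indices of the classes add up to $D+1-\nu$. ∎

## 2. Critical discs and translation boxes.

A general branched covering has no trap. In this section we create a trapping disc around a prescribed point, at the price of one extra fixed point outside that disc.

**2.1 Definition.** As in [G], a disc is **critical** if its interior is free but the disc itself is not.

**2.2 Lemma.** *Let $V$ be a connected open set without fixed points, such that $V\cap F(V)\ne\emptyset$. Let $v\in V$, and suppose that $V\setminus\{v\}$ contains no branch point and no point of period $2$. Then $V$ contains an arc $\gamma$, from a point $x$ to $F(x)$, such that $v$ is interior to $\gamma$ and $\gamma\cap F^{-1}(\gamma)=\{x\}$.*

*Proof.* Choose an open disc in $V$ containing $v$ and a pair $y,F(y)$. Identify it with $\mathbf R^2$, with $v$ as origin. Small round discs centered at $v$ are free and large ones are not, so one of them, $E$, is critical.

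Since $F$ is continuous and open, $u\in E$ and $F(u)\in E$ imply that both points lie on $\partial E$. Take such a pair $x,F(x)$, and let $\gamma$ be the union of the two radii ending at these points. Then $\gamma\cap F^{-1}(\gamma)\subset\{x,F(x)\}$. The point $F(x)$ is not in this intersection, since it is not fixed and $x$ does not have period $2$. ∎

**2.3 Definition.** A **translation box** is a disc $R$ with coordinates $R=[0,3]\times[-1,1]$ in which
$$R\cap F^{-1}(R)=[0,1]\times[-1,1],$$
and $F(u,t)=(u+2,t)$ on this set. Its **center** is $o=(1/2,0)$.

A translation box contains no fixed point, and more generally no non-empty set $K$ with $F(K)\subset K$.

**2.4 Lemma.** *Every neighborhood of the arc $\gamma$ of Lemma 2.2 contains a translation box having $v$ in its interior.*

*Proof.* The point $x$ is not a branch point. Choose a small neighborhood $O'$ of $x$ which is free and on which $F$ is injective. Let $O\subset O'$ be a much smaller disc around $x$. Let $\gamma_0$ be the sub-arc of $\gamma$ through $v$ which joins $\partial O$ to $\partial F(O)$ and has its interior outside $O\cup F(O)$. It is free, because $x\notin\gamma_0$. Thicken it to a thin free strip $\Theta$, attached to $O$ and to $F(O)$ along two arcs. Put $R=O\cup\Theta\cup F(O)$.

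As $R$ is close to $\gamma$, any $u\in R\cap F^{-1}(R)$ lies in $O'$. Suppose $u\notin O$. Then $u\in\Theta$, and $F(u)$ lies neither in $O$ (as $O'$ is free), nor in $F(O)$ (by injectivity), nor in $\Theta$. This is impossible. Hence $R\cap F^{-1}(R)=O$.

The two arcs $O\cap\Theta$ and $O\cap F^{-1}(\Theta)$ of $\partial O$ are disjoint, since $\Theta$ is free. Identify $O$ with $[0,1]\times[-1,1]$ so that they become the right and left sides. Transport these coordinates to $F(O)$ by $F$. Since $F$ preserves orientation, the coordinates extend across $\Theta$. ∎

We write $R_r$ for the image of $R$ under the homothety of center $o$ and ratio $r$.

**2.5 Lemma.** *Let $R$ be a translation box and $v\in\operatorname{int}R$. There are discs $\Delta=R_{r_0}$ and $B=R_{r_1}$, with $4/5<r_0<r_1<1$, and a homeomorphism $\psi$ supported in $B$ and preserving the rays from $o$, such that: *

1. *$v$, $F(o)$ and $F\psi(\Delta)$ lie in $\operatorname{int}\Delta$;*
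2. *$F\psi$ has exactly one fixed point in $B\setminus\Delta$, and its index is $-1$;*
3. *the points $y$ such that $y$ and $F(y)$ both lie in $R\setminus\operatorname{int}B$ form the two rectangles $S_+=[0,1]\times[r_1,1]$ and $S_-=[0,1]\times[-1,-r_1]$.*

*Proof.* The point $F(o)$ lies on $\partial R_{4/5}$. Take $r_0>4/5$ so close to $1$ that $v\in\operatorname{int}R_{r_0}$. Let $\psi$ send $\partial R_r$ radially to $\partial R_{\eta(r)}$. Here $\eta(0)=0$, $\eta(r_0)=\delta$, $\eta(r_1)=r_1$, and $\eta$ is affine on $[0,r_0]$ and on $[r_0,r_1]$. For $\delta$ small, point 1 holds and $r_0-\delta>4/5$.

A point $y\in B$ is fixed by $F\psi$ exactly when $y=\psi(y)+(2,0)$. Since $y$ and $\psi(y)$ are on the same ray from $o$, this forces $y=o+r(5/2,0)$ and $r-\eta(r)=4/5$. There is exactly one solution in $[r_0,r_1]$.

The maps $F\psi$ and $F$ are homotopic relative to $\partial B$, so $F\psi$ has index $0$ on $B$. It has index $1$ on $\Delta$, and point 2 follows. Point 3 is read off from the coordinates. ∎

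## 3. Free crosscuts in an invariant disc.

In this section $U$ is a completely invariant open disc whose complement has more than one point.

**3.1 Lemma.** *One can modify $F$ on a compact subset of $U$, keeping it a branched covering and keeping $U$ completely invariant, so that $F(z)=z^D$ in a chart centered at some point $\omega\in U$. Then $F$ is an unbranched covering of $U\setminus\{\omega\}$ onto itself.*

*Proof.* Pick $\omega\in U$. Let $E\subset U$ be a disc whose interior contains $\omega$, $F(\omega)$ and the branch values lying in $U$. Each component of $F^{-1}(U\setminus\operatorname{int}E)$ is a half-open annulus containing a neighborhood of the unique end of $U$. So there is only one component, and $F^{-1}(E)$ is a disc whose boundary covers $\partial E$ with degree $D$. Redefine $F$ on this disc to be $z^D$ near $\omega$ and a covering on the remaining annulus. ∎

We assume from now on that this has been done. Let $\Delta_\omega$ be a small round disc around $\omega$ in the chart.

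**3.2 Definition.** A **frame** consists of a disc $P\subset U$, with $\Delta_\omega\subset\operatorname{int}P$, and of $\ell\ge1$ disjoint half-open arcs in $U$, the **spokes**. Each spoke starts on $\partial P$, is otherwise outside $P$, and converges to a point of $\partial U$. A **side** is the path formed by two consecutive spokes and the arc of $\partial P$ between them.

Let $O\subset U$ be a finite set such that $O\cup F(O)$ misses the frame. Let $\tilde A$ be the universal cover of $U\setminus(O\cup\{\omega\})$, and let $\tilde P$ be a component of the preimage of $P\setminus\{\omega\}$. Its stabilizer is generated by a covering transformation $T$.

The lifted spokes attached to $\tilde P$ are denoted by $\sigma_i$, $i\in\mathbf Z$, from left to right, with $T\sigma_i=\sigma_{i+\ell}$. Let $I_i$ be the arc of $\partial\tilde P$ between $\sigma_i$ and $\sigma_{i+1}$. Let $c_i=\sigma_i\cup I_i\cup\sigma_{i+1}$ be the corresponding lifted side.

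The set $\tilde P\cup\bigcup_i\sigma_i$ is simply connected, and its projection avoids $F(O)$. So the inverse of $F$ admits lifts
$$g:\tilde P\cup\bigcup_i\sigma_i\longrightarrow\tilde A .$$
We consider those which send the part of $\tilde P$ near $\omega$ into $\tilde P$. In a logarithmic coordinate near $\omega$, such a lift reads $w\mapsto w/D+\mathrm{const}$. Hence $gT^D=Tg$.

Such a lift is also injective. Indeed, when projected to the universal cover of $U\setminus\{\omega\}$, it becomes the restriction of a homeomorphism.

**3.3 Proposition.** *If every $c_i$ is free for $g$, the fixed points of $g$ in $\tilde P$ form a compact set of index at most $0$.*

*Proof.* Each $c_i$ is a properly embedded line in the plane $\tilde A$. Let $H_i$ be the open half-plane which it bounds on the side opposite to $\tilde P$. The $H_i$ are the components of the complement of the lifted frame. Choose a retraction $\rho:\tilde A\to\tilde P$ which commutes with $T$, collapses each $\sigma_i$ to its starting point, and sends $H_i$ into the interior of $I_i$.

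The part of $\tilde P$ over $P\setminus\operatorname{int}\Delta_\omega$ is a strip $\mathbf R\times[0,1]$, on which $T$ is the unit translation. It contains all the fixed points of $g$ in $\tilde P$. The map $h=\rho g$ sends the strip to itself and satisfies $hT^D=Th$. Every sufficiently long rectangle $[-L,L]\times[0,1]$ is therefore mapped into itself and contains all the fixed points of $h$. Their total index is $1$.

In the interior of $\tilde P$, the maps $h$ and $g$ have the same fixed points and agree near them. Suppose that $y\in I_i$ is fixed by $h$. Since $c_i$ is free, we must have $g(y)\in H_i$, and then $g(c_i)\subset H_i$. Conversely, if $g(c_i)\subset H_i$, then $h$ sends a neighborhood of $I_i$ into the interior of $I_i$, and this contributes $1$ to the index. So the index of $g$ is
$$1-\#\{i: g(c_i)\subset H_i\}.$$
The Proposition follows from:

**3.4 Assertion.** *There is an $i$ such that $g(c_i)\subset H_i$.*

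*Proof of the Assertion.* Extend the spokes inside $P$ by arcs which end at $\omega$, are otherwise disjoint, and are radial near $\omega$. Then $\sigma_i$ extends to a properly embedded line $e_i$, which has a left side and a right side.

By a *tail* of $g(\sigma_i)$ we mean a sufficiently short terminal part of it. Its projection converges to a point $a\in\partial U$. The tail therefore avoids $\tilde P$, and by freeness it avoids $\sigma_i$. So it lies on one side of $e_i$.

A tail meets at most one of the lines $T^je_0$. To see this, take a small disc around $a$ which contains neither $\omega$ nor all of $S^2\setminus U$. The projected tail lies in this disc, and can meet the projection of $\sigma_0$ only in a terminal part contained in it. If the tail met two of the lines, the small disc would contain a loop essential in $U\setminus\{\omega\}$. Such a loop separates $\omega$ from $S^2\setminus U$, which is impossible.

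Since $gT^D=Tg$, the tail of $g(\sigma_i)$ consequently lies between two lines whose indices differ from $i/D$ by a bounded amount. It is thus on the right of $e_i$ for $i\ll0$ and on the left for $i\gg0$. Choose $i$ such that the tail of $g(\sigma_i)$ is on the right of $e_i$, while that of $g(\sigma_{i+1})$ is on the left of $e_{i+1}$.

Suppose that $g(c_i)\not\subset H_i$. By freeness, $g(c_i)$ avoids $H_i\cup c_i$. Then the tail of $g(\sigma_i)$ is on the right of $e_{i+1}$, and the tail of $g(\sigma_{i+1})$ is on the left of $e_i$.

Consider the disjoint proper lines $\alpha=g(e_i)$ and $\alpha'=g(e_{i+1})$. Near $\omega$ they are vertical half-lines in the logarithmic coordinate, with $\alpha'$ on the right of $\alpha$. Take the closed left side of $e_i$. If the vertical half-line of $\alpha$ lies in it, remove the vertical half-strip between this half-line and $e_i$. We obtain a half-plane whose interior meets $\alpha$ in a relatively compact set.

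Outside a large compact set, this interior is connected and avoids $\alpha$. It contains a tail of $\alpha'$, and also points near $\omega$ lying on the left of $\alpha$. So $\alpha'$ has points on both sides of $\alpha$, a contradiction. ∎

## 4. Fixed points outside invariant discs.

We now prove Theorem 0.2. Let $U_a$, $1\le a\le q$, be the invariant discs. Their complement $K$ is a continuum. If it is a point, that point is fixed with local degree $D$ and we are done. We therefore assume that it is not a point.

Apply Lemma 3.1 in each $U_a$. This does not change $F$ near $K$, so the fixed points of $F^2$ in $U_a$ now form a compact subset of $U_a$. Choose discs $C_a\subset C_a^+\subset U_a$ such that:

- $\operatorname{int}C_a$ contains these fixed points and $\Delta_{\omega_a}$;
- $\operatorname{int}C_a^+$ contains $C_a\cup F^{-1}(C_a)$.

Then $N=S^2\setminus\bigcup_aC_a^+$ is a connected open neighborhood of $K$.

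**4.1 Construction of a trap.** Let $b\le m$ be the number of non-fixed branch values in $K$, and let $c$ be the number of fixed points in $K$.

Treat the non-fixed branch values $v\in K$ one after the other. Remove from $N$ the arcs already constructed, and all branch points, branch values and fixed points of $F^2$ other than $v$. The remaining open set $V$ is connected. It meets its image, since $N\cap F^{-1}(N)$ is open and non-empty, while the removed set and its preimage are nowhere dense. Lemma 2.2 gives an arc through $v$.

By Lemma 2.4 we get disjoint translation boxes $R_v\subset N$, one for each $v$. In each of them, take the discs $\Delta_v\subset B_v$ and the homeomorphism given by Lemma 2.5.

For each fixed point $p\in K$, choose a disc $W_p\subset N$ around $p$. These discs are taken disjoint from each other and from the boxes. They are so small that $W_p$ does not contain $K$, nor any branch value other than $p$. Next choose a disc $B_p^+\subset\operatorname{int}W_p$ around $p$ so small that:

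- the component of $F^{-1}(B_p^+)$ containing $p$ lies in $\operatorname{int}W_p$;
- the other components miss $B_p^+$.

Take smaller concentric discs $\Delta_p\subset B_p\subset B_p^+$, with **center** $p$. Take also a radial homeomorphism, supported in $B_p$, which shrinks $\Delta_p$ so much that $F$ sends its image into $\operatorname{int}\Delta_p$.

The discs $B_v$ and $B_p$ are called **cells**. Each cell meets $K$, and none contains it. Let $\psi$ be the product of all these radial homeomorphisms, and put $F^*=F\psi$.

The map $F^*$ has the same branch values as $F$. The discs $\Delta_{\omega_a},\Delta_v,\Delta_p$ form a trap for it, with $\nu=q+b+c$. Note that $\nu\ge2$: when $q=1$, the Riemann–Hurwitz formula shows that $K$ contains a branch value. From now on $\Sigma$, branches and classes refer to $F^*$ and this trap.

**4.2 Special classes.** We single out some classes attached to the cells.

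For a fixed point $p\in K$, let $Q_p=B_p^+\setminus\operatorname{int}\Delta_p$. The class of $G$ is **special at $p$** if $G(\tilde Q)\cap\tilde Q\ne\emptyset$ for some component $\tilde Q$ of $\pi^{-1}(Q_p)$.

For a box $R_v$, measure angles from its center. For $y\in S_+\cup S_-$, the horizontal segment from $y$ to $F(y)$ subtends an angle in $[\theta_0,\pi)$, where $\theta_0>0$ is a constant. Consider the paths from $y$ to $F(y)$ in the annulus $R_v\setminus\operatorname{int}B_v$ along which the angle changes by less than $2\pi+\theta_0$ in absolute value. They form two homotopy classes: that of the segment, and that of the path going the other way round.

Lift such a path to $\tilde\Sigma$, and take the branch sending its final point to its initial point. By continuity and Lemma 1.2(1), its class does not change as $y$ moves in $S_+$ or in $S_-$. We obtain at most four classes, which we call **special at $v$**.

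**4.3 Fact.** *At most $\deg_pF-1$ classes of index $1$ are special at $p$.*

*Proof.* Put $k=\deg_pF$. The component of $(F^*)^{-1}(B_p^+)$ containing $p$ is a disc in $W_p$, and it contains $B_p^+\cap (F^*)^{-1}(B_p^+)$. The preimage of $Q_p$ in this disc is an annulus $Q'$ surrounding $\Delta_p$, which covers $Q_p$ with degree $k$.

Fix a component of $\pi^{-1}(W_p\setminus\operatorname{int}\Delta_p)$, and let $\gamma\ne1$ generate its stabilizer. The parts $\tilde Q$ and $\tilde Q'$ of this component over $Q_p$ and $Q'$ are connected. Every class special at $p$ contains a branch sending $\tilde Q$ onto $\tilde Q'$. These branches are the $G_0\gamma^j$, $j\in\mathbf Z$, where $\gamma G_0=G_0\gamma^k$. Hence
$$\gamma(G_0\gamma^j)\gamma^{-1}=G_0\gamma^{j+k-1}.$$
For $k\ge2$ there are thus at most $k-1$ classes. For $k=1$ all these branches commute with $\gamma$, and Proposition 1.3 applies. ∎

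**4.4 Construction of frames.** Take a fine triangulation of the complement of the interiors of the cells. Its dual decomposition, together with the cells, is a tiling of $S^2$ by discs in which three tiles meet at each vertex. The tiles other than the cells are called *small*.

The union $X$ of the tiles meeting $K$ is a connected surface with boundary. It contains all the cells, and it contains $K$ in its interior. If the mesh is fine, $X\subset N$. The closure $P_a$ of the component of $S^2\setminus X$ containing $C_a^+$ is then a disc in $U_a$.

Cut $\partial P_a$ into maximal arcs, each lying on a single tile of $X$. At least one of these tiles is small, since no cell contains $K$.

In each small tile of $X$, choose a point of $K$. From a point inside each maximal arc of that tile, draw an arc through the interior of the tile to the chosen point, these arcs being disjoint except at their common end. Stop each arc when it first meets $K$. This gives the spokes of a frame in $U_a$. The frame avoids the interiors of the cells.

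Two consecutive spokes lie in small tiles which either are adjacent or are separated along $\partial P_a$ by one arc of the boundary of a cell. Now $F$ has no fixed point in $\overline N$ outside the interiors of the cells. So, for a fine enough mesh, each side is of one of three kinds:

1. it is free for $F$;
2. it lies in some $Q_p$;
3. it lies in some $R_v\setminus\operatorname{int}B_v$, and the angle changes by less than $2\pi+\theta_0$ between any two of its points.

Since $F^*=F$ on the sides, Lemma 2.5(3) and the definitions in 4.2 give:

$(*)$ *If a lift of a side to $\tilde\Sigma$ is not free for a branch $G$, then the class of $G$ is special.*

**4.5 Affirmation.** *Every class of index $1$ is special.*

*Proof.* Let $G$ be a branch of index $1$ whose class is not special. By Proposition 1.3, $Z(G)$ is trivial. So $\mathrm{Fix}(G)$ is compact and projects injectively.

No fixed point of $G$ lies over a cell $B_p$, since the class would then be special at $p$. Those over the cells $B_v$ have index $-1$, by Lemma 2.5(2). The remaining ones project to fixed points of $F$, hence into the discs $C_a$. It is enough to prove that the fixed points of $G$ in each component $\tilde P$ of $\pi^{-1}(P_a)$ have total index at most $0$.

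Suppose that $G$ has a fixed point in $\tilde P$. The part $\tilde C$ of $\tilde P$ over $C_a$ is connected and contains all such fixed points. Since
$$(F^*)^{-1}(C_a)=F^{-1}(C_a)\subset P_a,$$
we have $G(\tilde C)\subset\tilde P$.

Use the setting of section 3, with $O$ the set of centers of cells which lie in $U_a$. The points of $O\cup F(O)$ are interior to cells, so they miss the frame. Identify $\tilde P$ with the strip over $P_a\setminus\operatorname{int}\Delta_{\omega_a}$ in $\tilde A$. Then $G|_{\tilde C}$ extends to a lift $g$ of the inverse of $F$, of the kind considered in section 3. The maps $g$ and $G$ have the same fixed points in the strip, and agree near them.

We claim that every lifted side is free for $g$. Suppose that $g(\tilde y')=\tilde y$, with both points on the same lifted side. Join a point of $\tilde C$ to $\tilde y'$ by a path in the lifted frame, over $\Sigma$. Let $\lambda$ be the projection of its image under $g$. The projection of its image under $G$ is then $\psi^{-1}\lambda$.

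Let $Y$ be the sphere minus the points $\omega_a$ and the centers of all the cells. The paths $\lambda$ and $\psi^{-1}\lambda$ are homotopic in $Y$ with fixed ends, because $\psi$ is radial and their ends lie outside the interiors of the cells. The equality $g(\tilde y')=\tilde y$ says that $\lambda$ is homotopic, in $U_a\setminus(O\cup\{\omega_a\})\subset Y$, to the projection of a path in the lifted frame ending at $\tilde y$.

The inclusion $\Sigma\to Y$ is a homotopy equivalence. It follows that $G(\tilde y')=\tilde y$ in $\tilde\Sigma$, which contradicts $(*)$. This proves the claim.

Proposition 3.3 now gives the required inequality on each $\tilde P$. So the class of $G$ has index at most $0$, a contradiction. ∎

*End of the proof of Theorem 0.2.* By Corollary 1.4, Affirmation 4.5 and Fact 4.3,
$$D+1-(q+b+c)\ \le\ 4b+\sum_{p\in K\cap\mathrm{Fix}(F)}(\deg_pF-1).$$
The sum has $c$ terms and $b\le m$, so the Theorem follows. ∎

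**4.6 Remark.** We do not claim that the coefficient $5$ is optimal, but a loss linear in $m$ is unavoidable. Let $f(z)=e^{2\pi i/n}z+z^2$, let $F=f^n$, and let $K$ be the filled Julia set. Then $m=n$. The origin is a fixed point of $F$ of multiplicity $n+1$, and the other finite fixed points are simple. So $K$ contains exactly $D-m$ fixed points, none of which is a branch point.

## 5. The question of Iglesias, Portela, Rovella and Xavier.

*Proof of Theorem 0.1.* If some iterate has infinitely many fixed points, so do all its powers, and the inequality holds. Assume that this is not the case. Let $n$ be such that $d^n>0$, so that Theorem 0.2 applies to $f^n$.

Put $K=S^2\setminus U$. By the Riemann–Hurwitz formula, the sum of $\deg_xf-1$ equals $|d|-1$ over $U$, and therefore also over $K$. In particular $K$ contains at most $|d|-1$ branch values of $f$, and at most $n(|d|-1)$ branch values of $f^n$.

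**First case.** *No fixed point of $f$ in $K$ has local degree $|d|$.*

Only finitely many periodic orbits in $K$ contain a branch point. On each of them, take the geometric mean of the local degrees. This mean is less than $|d|$. Indeed, equality would force every point of the orbit to have local degree $|d|$. As $K$ contains at most one such point, the orbit would be a fixed point.

So there are constants $C$ and $\delta<|d|$, independent of $n$, with the following property: at most $C$ fixed points of $f^n$ in $K$ are branch points of $f^n$, and their local degrees are at most $\delta^n$. Theorem 0.2 with $q=1$ gives
$$\#\big(K\cap\mathrm{Fix}(f^n)\big)\ \ge\ |d|^n-5(|d|-1)n-C\delta^n .$$

**Second case.** *Some fixed point $p\in K$ has local degree $|d|$.*

By hypothesis $p\notin\overline U$. The component $U'$ of $S^2\setminus\overline U$ containing $p$ is an open disc, because $\overline U$ is connected.

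Since $f$ is open, $S^2\setminus\overline U$ is completely invariant. Every component of $f^{-1}(U')$ is a component of this set and maps onto $U'$. It therefore contains the only preimage $p$ of $p$. Hence $U'$ is completely invariant.

The complement of $U\cup U'$ contains no branch point and no branch value. By Theorem 0.2 with $q=2$, it contains at least $|d|^n-1$ fixed points of $f^n$. ∎

For branched coverings of the plane, the Theorem takes the following form.

**5.1 Corollary.** *Let $f$ be a proper branched covering of $\mathbf R^2$ of degree $d$, $|d|\ge2$. Suppose that there is a continuum $X\subset\mathbf R^2$ with $f^{-1}(X)=X$ which contains no fixed point of local degree $|d|$. Then $f$ satisfies the growth rate inequality.*

*Proof.* Extend $f$ to the sphere. The component $U$ of $S^2\setminus X$ containing $\infty$ is an open disc, and $\partial U\subset X$. Since $\infty$ is its own only preimage, $U$ is completely invariant, as in the second case above. Theorem 0.1 applies. ∎

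The connectedness of $X$ is used to build the frames. We leave open the case of a disconnected invariant compact set.
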